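# Sharp one-arm asymptotics for cable-graph percolation on slabs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the critical one-arm probability $\theta_N^h(R)$ of the cable-graph Gaussian free field on a slab of height $h$ with killing rate $N^{-2}$. Rodriguez and Zhang determined it up to constants. We give an asymptotic equivalent for all $R=O(N)$, except when $R$ and $h$ are both of order $N$. At macroscopic distances, every height $h=o(N)$ leads to the same scaling function, which is expressed through the planar Brownian loop soup. At shorter distances we find the exact range of validity of the explicit "thin slab" formula, confirming a suggestion of Zhang, and we describe the crossover to three dimensions.

## 1. Introduction

Rodriguez and Zhang [RZ] recently determined, up to multiplicative constants, the critical one-arm probability of the cable-graph Gaussian free field on slabs. Their bounds interpolate between the decay $N^{-1/2}$ in three dimensions [DPR3, CD1] and the decay $(\log N)^{-1/2}$ in two (cf. [JLQ]). They also exhibit a plateau, on which the order of magnitude does not depend on the height of the slab. The purpose of this article is to replace these bounds by asymptotic equivalents.

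We use the setting of [RZ]. Let $N\ge1$, let $1\le h\le N$ be an integer, and let $\mathbb S=\mathbb Z^2\times(\mathbb Z/h\mathbb Z)$. Points are written $x=(y,z)$, and $\|x\|$ is the quotient Euclidean norm. Each edge has conductance $1/6$, counted with multiplicity if $h\le2$. Let $p_t$ be the transition kernel of the unit-rate walk. The walk $X$ is in addition killed at rate $\kappa=N^{-2}$, so its Green's function is
$$g_N(x)=\int_0^\infty e^{-\kappa t}p_t(0,x)\,dt,\qquad g:=g_N(0).$$
(The normalisation in [RZ] differs by the immaterial factor $1+N^{-2}$.)

Let $\varphi$ be the associated free field on the cable graph, with law $\mathbb P=\mathbb P_N^h$. We write $U\leftrightarrow V$ if $U$ and $V$ are joined by a path in $\{\varphi>0\}$. For sets of vertices, using $\{\varphi\ge0\}$ gives a.s. the same event. With $B_R=\{\|x\|<R\}$ and $\partial$ the inner vertex boundary, set
$$\theta_N^h(R)=\mathbb P(0\leftrightarrow\partial B_R).$$
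The main result of [RZ] states that for fixed $C_0$ and $1\le R\le C_0N$,
$$\theta_N^h(R)\asymp\big(gF(R)\big)^{-1/2},\qquad F(R)=R\wedge\frac{h}{K_0((R\vee h)/N)},\tag{1.1}$$
where $K_0$ is the modified Bessel function. Moreover, by [RZ, (1.6)],
$$gh\sim\tfrac3\pi\log N+g_3h\quad\text{as }N\to\infty,\tag{1.2}$$
where $g_3$ is the Green's function of $\mathbb Z^3$ at the origin.

Our main result concerns macroscopic distances.

**Theorem 1.1.** *There is a continuous non-increasing function $\Theta:(0,\infty)\to(0,\infty)$ such that, whenever $N\to\infty$, $h/N\to0$ and $R/N\to\rho\in(0,\infty)$,*
$$\sqrt{gh}\;\theta_N^h(R)\longrightarrow\Theta(\rho).$$
*It is given by formula (5.1), in terms of the massive planar Brownian loop soup. In particular, for every choice of $h=o(N)$,*
$$\theta_N^h(N)\sim\frac{\Theta(1)}{\sqrt{\frac3\pi\log N+g_3h}}.\tag{1.3}$$

**Remark 1.2.**

1) By (1.3), the plateau is flat down to the constant: $\sqrt{\log N}\,\theta_N^h(N)$ has the same limit for all $h=o(\log N)$. Formula (1.3) also gives the exact profile at $h\asymp\log N$. The same planar constant governs the power laws obtained for $h=N^\beta$, $0<\beta<1$.

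2) For $h=1$, the existence of a limit is natural in view of the planar convergence results [L2, ALS2]. Even there, the macroscopic one-arm estimates we know of [RZ, BGL] hold only up to constants. The main content of Theorem 1.1 is that the limit does not depend on $h$. This contrasts with $\mathbb Z^3$, where Cai and Ding [CD2] showed that microscopic loops create extra connections in the scaling limit.

We now turn to shorter distances. Let
$$v=\frac{3}{\pi h}\log\frac{N}{R\vee h}.$$

**Theorem 1.3.** *For all $1\le h,R\le N$,*
$$\Big|\sqrt g\,\sin\big(\pi\theta_N^h(R)\big)-\sqrt v\Big|\le\frac{C}{\sqrt{R\wedge h}}.$$

If $R\ll N$ and this error term is not negligible, then $R\ll h$. In that case the slab is felt only through the number $v$. Let $\mathcal C_3$ be the cluster of $0$ in $\{\varphi\geq 0\}$ for the field on the cable graph of $\mathbb Z^3$ without killing, and let
$$\Phi_R(v)=\frac1\pi\arctan\sqrt{v/g_3}+\mathbb E_{\mathbb Z^3}\Big[\big(1+v\operatorname{cap}(\mathcal C_3)\big)^{-1/2};\ 0\leftrightarrow\partial B_R\Big].\tag{1.4}$$

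**Theorem 1.4.** *There is $c>0$ such that for all $h\le N$ and $1\le R\le ch$,*
$$\theta_N^h(R)=\big(1+O((R/h)^{1/4})\big)\,\Phi_R(v).$$

**Corollary 1.5.** *Let $N\to\infty$ and $1\ll R\ll N$. Then*
$$\theta_N^h(R)\sim\frac1\pi\arcsin\big(\sqrt{v/g}\wedge1\big)\tag{1.5}$$
*if and only if $R\gg h/\log(eN/h)$.*

Formula (1.5) is [RZ, Theorem 1.3], proved there under the stronger assumption $R\gg h\log R/\log(N/(R\vee h))$. Zhang [Z, Section 1.1] suggested that this assumption might be relaxed to the one above. The corollary confirms this and shows that the new condition is optimal.

*Proof.* The condition is equivalent to $(R\wedge h)v\to\infty$, so it is sufficient by Theorem 1.3.

Suppose instead that $(R\wedge h)v$ is bounded along a subsequence. Then $R=o(h)$ and $v=O(1/R)$ along it, and $g\to g_3$ by (1.2). The right side of (1.5) is thus $O(R^{-1/2})$, and it equals the first term of (1.4) up to $o(R^{-1/2})$. For large $C$, the event $\{CR<\operatorname{cap}(\mathcal C_3)\le2CR\}$ forces $0\leftrightarrow\partial B_R$, and by (2.2) below it has probability at least $cR^{-1/2}$. So the second term of (1.4) is at least of order $R^{-1/2}$, and (1.5) fails by Theorem 1.4. ∎

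After passing to subsequences, these results cover all $R=O(N)$ with $R\wedge h=o(N)$. We do not improve on (1.1) when $R\asymp h\asymp N$.

Let us describe the proofs and their sources. The upper bound in (1.1) is an input. Theorems 1.3 and 1.4 rest on viewing the large scales of the field as a random shift of the level, a picture used in [Z] to study cluster volumes.

Theorem 1.1 is proved in two steps. We first replace the origin by a small macroscopic disc. For this we explore the negative clusters of the target set and use a formula of Lupu and Werner, a device taken from [CD1]. We then show that the cluster of the disc reaches no further than its chains of macroscopic loops. As in Lupu's planar argument [L2], this is done by matching an exact formula with its continuum counterpart. On a slab this does not suffice, because for $h\gg N/\log N$ a macroscopic connected set can have negligible capacity [RZ, Section 3]. Lemma 5.4 rules out arms of this kind.

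Section 2 lists the known results that we use. Section 3 proves Theorems 1.3 and 1.4. Sections 4 and 5 carry out the two steps towards Theorem 1.1, and Appendix A contains an intersection estimate for walks on the slab.

Constants $c,C$ may change from line to line and never depend on $N$, $h$ or $R$. In Sections 4 and 5 they may depend on the macroscopic parameters fixed there. Throughout, $Z$ is a standard normal variable and $\Psi(t)=P(|Z|\le t)$.

## 2. The free field on the slab

Let $D_r=\{(y,z):|y|<r\}$. The *cables of* a vertex set are those with both ends in it. We will also consider fields with Dirichlet data, without killing, or with a set of vertices glued to a point. In all these cases the sign clusters are a.s. bounded.

For a closed subset $A$ of the cable graph, $g_A$ and $\operatorname{cap}_A$ denote the Green's function and the capacity with additional killing on $A$. For a boundary point $x$ of $A$, let $n_x^A$ be the measure on excursions from $x$ outside $A$. It is normalised so that the excursions ending at $x'\ne x$ have mass $C_A(x,x')$, the effective conductance. These measures are compatible with time reversal.

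**(F1)** [RZ, Theorems 1.1 and 2.1]. The upper bound in (1.1) holds, and for $\|x\|\le C_0N$,
$$g_N(x)\asymp\frac1{\|x\|\vee1}+\frac1hK_0\Big(\frac{|y|\vee h}{N}\Big).\tag{2.1}$$

**(F2)** [L1]. The field has the strong Markov property at compact optional sets with finitely many components. Given $|\varphi|$, the signs of the clusters not attached to a non-zero boundary value are independent and uniform.

**(F3)** [L1], [ALS2, Propositions 2.4 and 2.5]. Let the Dirichlet data be $b\ge0$ on a set $K$ and $0$ elsewhere. Then $\varphi^2/2$ is the occupation field of a Poisson process of paths with intensity $\frac12\mu+\frac{b^2}2n$. Here $\mu$ is the loop measure and $n$ is the measure on excursions from $K$ to $K$. The clusters of paths are the sign clusters. In particular, for zero data, additional killing decreases $|\varphi|$ stochastically.

**(F4)** [LW]. Let the Dirichlet data on $A$ be non-negative and vanish outside two disjoint subsets $A_1,A_2$. Then $A_1\leftrightarrow A_2$ has probability $1-e^{-2I}$, where
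$$I=\sum_{x\in A_1,\,x'\in A_2}C_A(x,x')\varphi_x\varphi_{x'}.$$

**(F5)** [LW, DW]. On a finite cable graph without killing, let the data be non-negative on $A$ and zero on a disjoint set $\Gamma$. Let $T(\cdot)$ be the effective conductance to $\Gamma$, and let $\mathcal C$ be the union of $A$ and the closures of the positive clusters attached to it. Then
$$T(\mathcal C)-T(A)\overset{d}{=}J^2/Z^2,\qquad J=\sum_{x\in A}\varphi_x\,n_x^{A\cup\Gamma}(\text{end in }\Gamma).$$
This is the exploration martingale identity. While $\mathcal C$ is explored, the current into $\Gamma$ is a Brownian motion in the clock $T$, and the exploration ends when it hits zero.

**(F6)** [DPR1], [DPR2, Section 2]. On $\mathbb Z^3$,
$$\mathbb P_{\mathbb Z^3}(\operatorname{cap}(\mathcal C_3)>t)=\tfrac1\pi\arcsin\big((g_3t)^{-1/2}\big),\qquad t\ge1/g_3.\tag{2.2}$$
For $a\ge0$, the law of the cluster of $0$ in $\{\varphi\ge a\}$, restricted to non-empty sets, has density $e^{-a^2\operatorname{cap}(\cdot)/2}$ with respect to that of $\mathcal C_3$.

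The next lemma compares different boundary conditions. Harmonicity refers to the killed walk.

**Lemma 2.1.** *Let $s\ge2$, and let $(V,V')$ be either $(D_s,D_{2s})$ or $(D_{2s}^c,D_s^c)$. Let $\phi$ be a free field with Dirichlet set $\Gamma$. Let $\psi$ be an independent field of finite energy which is linear on cables, zero on $\Gamma\cap V'$ and harmonic on $V'\setminus\Gamma$. Then the laws of $\phi$ and $\phi+\psi$ on the cables of $V$ differ in total variation by at most*
$$C\Big(h\max_{s-1\le|y|\le2s+1}E[\psi_x^2]\Big)^{1/2}.$$

*Proof.* Let $\chi$ be a $(1/s)$-Lipschitz function of $|y|$, equal to $1$ on $V$ and to $0$ off $V'$. The Dirichlet form satisfies
$$\mathcal E(\chi\psi,\chi\psi)=\mathcal E(\psi,\chi^2\psi)+\tfrac16\sum_{\text{edges }\{x,x'\}}(\chi_x-\chi_{x'})^2\psi_x\psi_{x'}.$$
The first term vanishes by harmonicity, and $\sum(\chi_x-\chi_{x'})^2\le Ch$. Given $\psi$, the Cameron–Martin formula bounds the distance between the laws of $\phi$ and $\phi+\chi\psi$ by $\mathcal E(\chi\psi,\chi\psi)^{1/2}$. Now average over $\psi$. ∎

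## 3. Random shifts of the level

In this section we prove Theorems 1.3 and 1.4. Put $\bar p_t=t^{-3/2}+(th)^{-1}$. Fourier inversion gives
$$p_t(0,0)\le C\bar p_t,\qquad p_t(0,0)-p_t(0,x)\le C\bar p_t\Big(1\wedge\frac{\|x\|^2}{t}\Big),\tag{3.1}$$
as well as $p_t(0,0)=\frac3{2\pi th}(1+O(h^2/t))$ for $t\ge h^2$.

**Lemma 3.1.** *Let $L=R\vee h\le N$. One can write $\varphi=\varphi^L+\psi$, where $\varphi^L$ has law $\mathbb P_L^h$ and $\psi$ is an independent centred Gaussian field. The field $\psi$ is stationary on vertices, linear on cables, and satisfies*
$$E[\psi_0^2]=v+O(1/h),\qquad E[(\psi_x-\psi_0)^2]\le\frac Ch\Big(\frac{\|x\|}L\Big)^{1/2},\qquad E\max_{B_R}|\psi-\psi_0|\le\frac C{\sqrt h}.$$

*Proof.* The cable field is the linear interpolation of the vertex field plus independent bridges, and the bridges do not depend on the killing. So we may take $\psi$ with the positive definite covariance
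$$g_N-g_L=\int_0^\infty w_t\,p_t\,dt,\qquad 0\le w_t=e^{-t/N^2}-e^{-t/L^2}\le1\wedge\frac t{L^2}.$$
Times $t\le L^2$ contribute $O(1/h)$ to the variance. The remaining times contribute
$$\frac3{2\pi h}\int_{L^2}^\infty e^{-t/N^2}\frac{dt}t+O(1/h)=v+O(1/h).$$
By (3.1), the increment has variance at most $C\|x\|^{1/2}\int t^{-1/4}w_t\bar p_t\,dt$, which gives the second bound. The third follows from the second by Dudley's entropy bound. ∎

Let $H$ be the hitting time of $\partial B_R$. The conditional expectation of $\varphi_0$ given $\varphi|_{\partial B_R}$ has variance
$$\sigma_R^2=E_0[g_N(X_H);H<\infty].$$
By Lemma 3.1, $g_N=g_L+v+O(1/h)$ on $B_R$. Also $P_0(H=\infty)\le CR^2/N^2$ and $vR^2/N^2\le C/h$. Together with (2.1) for $g_L$, this gives
$$\sigma_R^2\ge v-C/h\quad(R\le N),\qquad\sigma_{h/4}^2=\tfrac3{\pi h}\log\tfrac Nh+O(1/h)\quad(h\ge C).\tag{3.2}$$

Let $\vartheta(a)$ be the probability that $0$ is joined to $\partial B_R$ in $\{\varphi+a>0\}$. Define $\vartheta_L$ and $\vartheta_3$ in the same way for $\varphi^L$ and for the field on $\mathbb Z^3$. We will use the identity
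$$E\,\Psi(\alpha Z^+/\beta)=\tfrac1\pi\arctan(\alpha/\beta)=\tfrac1\pi\arcsin\big(\alpha/\sqrt{\alpha^2+\beta^2}\big),\tag{3.3}$$
which computes the Gaussian measure of a planar wedge.

**Lemma 3.2.** *For all $a\in\mathbb R$, one has $\vartheta_L(a)\le\Psi\big(a^+/\sqrt{g_L(0)}\big)+\vartheta_L(0)$. Moreover, $\vartheta_3$ is $C$-Lipschitz and $E\,\vartheta_3(\sqrt vZ)=\Phi_R(v)$.*

*Proof.* Let $a>0$ and work first in a large finite volume. Regard the cemetery as a boundary point, joined to each vertex by a cable. Then $\varphi^L+a$ is a free field with boundary value $a$. By (F2), the sign cluster of $0$ has a uniform sign unless it reaches the boundary. Hence it reaches the boundary with probability $E\operatorname{sgn}(\varphi_0^L+a)$. Letting the volume grow, we obtain
$$\vartheta_L(a)\le\Psi\big(a/\sqrt{g_L(0)}\big)+\vartheta_L(-a).$$
The first claim follows by monotonicity.

On $\mathbb Z^3$ there is no killing, so a cluster reaching the boundary crosses $\partial B_R$, and equality holds. By (F6),
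$$\vartheta_3(a)=\Psi(a^+/\sqrt{g_3})+\mathbb E_{\mathbb Z^3}\big[e^{-a^2\operatorname{cap}(\mathcal C_3)/2};\,0\leftrightarrow\partial B_R\big],\qquad a\in\mathbb R.$$
The derivative of the last term is bounded in modulus by that of
$$\mathbb E_{\mathbb Z^3}\big[e^{-a^2\operatorname{cap}(\mathcal C_3)/2};\,\mathcal C_3\ne\emptyset\big]=\mathbb P_{\mathbb Z^3}(\varphi_0\ge|a|).$$
This proves the Lipschitz bound. Integrating over $a=\sqrt vZ$ gives (1.4). ∎

*Proof of Theorem 1.3.* Write $\theta=\theta_N^h(R)\le\frac12$. The lower bound is a sign-flip argument, cf. [DW]. By (F2),
$$\mathbb P(0\leftrightarrow\partial B_R\mid\varphi|_{\partial B_R})\ge\big(\mathbb E[\operatorname{sgn}\varphi_0\mid\varphi|_{\partial B_R}]\big)^+.$$
Taking expectations and using (3.3), we get, for every $R\ge1$,
$$\sqrt g\,\sin(\pi\theta)\ge\sigma_R.\tag{3.4}$$
By (3.2), $\sigma_R\ge\sqrt v-C/\sqrt h$.

For the upper bound, define $\alpha\in[0,\pi/2]$ by $\sin^2\alpha=E[\psi_0^2]/g$, so that $\cos^2\alpha=g_L(0)/g$. Applying (F1) with $L$ in place of $N$ gives $\vartheta_L(0)\le C(g_L(0)(R\wedge h))^{-1/2}$. By Lemmas 3.1 and 3.2 and by (3.3),
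$$\theta\le E\,\vartheta_L\big(\max_{B_R}\psi\big)\le\frac\alpha\pi+\frac C{\sqrt{g_L(0)(R\wedge h)}}.$$
Concavity gives $\sin(\pi\theta)\le\sin\alpha+(\pi\theta-\alpha)\cos\alpha$. Hence
$$\sqrt g\sin(\pi\theta)\le E[\psi_0^2]^{1/2}+C/\sqrt{R\wedge h},$$
and Lemma 3.1 concludes the proof. ∎

*Proof of Theorem 1.4.* The ball $B_{h/4}$ is the same graph in $\mathbb S$ and in $\mathbb Z^3$. Let $\phi$ be the field on this ball with killing $\kappa$ and zero boundary data. We claim that on this ball the slab field and the $\mathbb Z^3$ field can be realised as
$$\varphi=\phi+\psi,\qquad\varphi^3=\phi+\psi',$$
where $\phi,\psi,\psi'$ are independent, $\psi$ and $\psi'$ are linear on cables, and
$$E[\psi_0^2]=v+O(1/h),\qquad E\max_{B_R}|\psi-\psi_0|+E\max_{B_R}|\psi'|\le C/\sqrt h.\tag{3.5}$$

Here $\psi$ is the harmonic part in the Markov decomposition, and its variance is given by (3.2). The Green's function of $\mathbb Z^3$, with any killing rate, has gradient $O(|w|^{-2})$ at $w$ [LL, Section 2.3]. Summing over periods, for $x,x'\in B_R$,
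$$E[(\psi_x-\psi_{x'})^2]\le2\max_{w\in\partial B_{h/4}}|g_N(w-x)-g_N(w-x')|\le C\|x-x'\|/h^2.$$

The field $\psi'$ is a sum of two independent fields. The first is the harmonic part of the $\mathbb Z^3$ field with killing $\kappa$. It has variance $O(1/h)$ and obeys the same increment bound. The second has covariance $\int(1-e^{-\kappa t})p_t^{\mathbb Z^3}dt$. As in Lemma 3.1, it has variance $O(1/N)$ and increments of variance at most $CN^{-1}(\|x-x'\|/N)^{1/2}$. Dudley's bound now gives (3.5).

Put $m=\max_{B_R}|\psi'|$ and $\Phi=\Phi_R(v)$. Consider the one-arm event for the field $\varphi+\psi'+a=\varphi^3+\psi+a$. Monotonicity, Lemma 3.2 and (3.5) give
$$E\,\vartheta(a-m)-C(|a|+h^{-1/2})\le\Phi\le E\,\vartheta(a+m)+C(|a|+h^{-1/2}).\tag{3.6}$$
Let $\eta=(R/h)^{1/4}$ and $a_0=\eta R^{-1/2}$. By (2.2), $\Phi\ge\frac12\vartheta_3(0)\ge cR^{-1/2}$, so $h^{-1/2}\le a_0\le C\eta\Phi$. Markov's inequality gives $P(m>a_0)\le C\eta\le\frac12$.

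The first inequality in (3.6), with $a=a_0+b$, yields
$$\vartheta(b)\le(1+C\eta)\Phi+Cb\qquad\text{for all }b\ge0.$$
For $b=0$ this is the required upper bound. The second inequality, with $a=-a_0$, then yields
$$\Phi-Ca_0\le\vartheta(0)+E[\vartheta(m);m>a_0]\le\vartheta(0)+C\eta\Phi,$$
which is the lower bound. ∎

## 4. From a point to a disc

From now on $N\to\infty$ and $h/N\to0$. For a finite non-empty $K\subset\mathbb S$, let $\mathbb P^K$ be the law of the field on the slab with $K$ glued to a single vertex. Equivalently, $\mathbb P^K$ is $\mathbb P$ conditioned on $\varphi$ being constant on $K$. The common value $\varphi_K$ has variance $1/\operatorname{cap}(K)$. Set
$$t_N^K(\rho)=\sqrt{h/\operatorname{cap}(K)}\;\mathbb P^K(K\leftrightarrow\partial D_{\rho N}),\qquad t_N(\rho)=t_N^{\{0\}}(\rho)=\sqrt{gh}\;\mathbb P(0\leftrightarrow\partial D_{\rho N}).$$
The main result of this section is that all small sources give the same value.

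**Proposition 4.1.** *For every compact $I\subset(0,\infty)$,*
$$\lim_{\varepsilon\to0}\ \limsup_N\ \sup_{\rho\in I}\ \sup_{\emptyset\ne K\subset D_{\varepsilon N}}|t_N^K(\rho)-t_N(\rho)|=0.$$

Under diffusive scaling, the horizontal part of $X$ converges to planar Brownian motion with generator $\frac16\Delta$, killed at rate $1$. Since $\operatorname{cap}(K)=\kappa\sum_xP_x(X\text{ hits }K)$,
$$\frac{\operatorname{cap}(D_{\varepsilon N})}h\to c_\varepsilon:=\int_{\mathbb R^2}P_w(\text{this motion hits }\{|\cdot|\le\varepsilon\})\,dw.\tag{4.1}$$
Points are polar, so $c_\varepsilon\to0$ as $\varepsilon\to0$.

**4.1. Exploring the negative clusters.** The following construction applies to each of our fields. Let $A$ be a compact optional set with finitely many components, containing all points with non-zero Dirichlet data. Let $\mathcal K$ be the union of $A$ and the closures of the negative clusters meeting it. Let $\mathcal F$ be generated by this exploration.

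The field is non-negative on the boundary of $\mathcal K$, and zero at the boundary points outside $A$. Let $u\ge0$ be the harmonic extension of these values, with $u=0$ on $\mathcal K\setminus A$. Finally, put $\nu_x=\varphi_x1\{x\leftrightarrow A\}$.

**Lemma 4.2.**

*(i) For a vertex $x\notin A$,*
$$\mathbb E[\nu_x\mid\mathcal F]=u(x),\qquad\mathbb P(x\leftrightarrow A\mid\mathcal F)=\Psi\big(u(x)/\sqrt{g_{\mathcal K}(x,x)}\big),$$
*with $0/0=0$. For $f$ finitely supported on vertices off $A$, one has $\mathbb E[\langle f,\nu-u\rangle^2]\le\operatorname{Var}\langle f,\varphi\rangle$.*

*(ii) If $r\ge h$ and the cables of $x+D_{r+2}$ avoid $A$ and any glued or Dirichlet set, then*
$$u(x)\le\frac C{r^2h}\sum_{x'\in x+D_r}u(x').$$

*(iii) If $A=A_1\cup A_2$ and a vertex set $S$ disjoint from $A$ separates $A_1$ from $A_2$, then*
$$\mathbb P(A_1\leftrightarrow A_2\mid\mathcal F)\le2J_S\max_Su,\qquad J_S=\sum_{x\in A_1}\varphi_x^+\,n_x^{\mathcal K}(\text{visit }S).$$

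*Proof.* (i) Let $\mathcal F'$ be obtained by also exploring the positive clusters meeting $A$. The field that remains is centred. So for $x\notin\mathcal K$,
$$\mathbb E[\varphi_x\mid\mathcal F']=\nu_x,\qquad\mathbb E[\operatorname{sgn}\varphi_x\mid\mathcal F']=1\{x\leftrightarrow A\}.$$
Given $\mathcal F$, the variable $\varphi_x$ is Gaussian with mean $u(x)$ and variance $g_{\mathcal K}(x,x)$. This gives both formulas, which are trivial on $\mathcal K\setminus A$. The last claim holds because $\nu-u=\mathbb E[\varphi\mid\mathcal F']-\mathbb E[\varphi\mid\mathcal F]$ off $A$.

(ii) Off $A$, the function $u$ is non-negative, and harmonic wherever it is positive. It is therefore subharmonic, also for the walk without killing. Lift it to $\mathbb Z^3$ and apply the mean value inequality on a ball of radius $r$ [LL, Section 6.3]. This ball covers each vertex of the slab at most $3r/h$ times.

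(iii) Apply (F4) given $\mathcal F$, and split each excursion from $A_1$ to $A_2$ at its first visit to $S$. ∎

**4.2. Moment bounds.** Let
$$\xi_x^r=|\varphi_x|\,1\{\text{the sign cluster of }x\text{ meets }x+\partial D_r\},$$
and set
$$f_{s,r}=\frac1{r^2h}1\{||y|-s|\le2r\},\qquad Y_{s,r}=\langle f_{s,r},\xi^r\rangle.$$
Let $r\ge8h$. The variable $Y_{s,r}$ is an increasing function of $|\varphi|$ on the shell $\{||y|-s|\le4r\}$. If this shell avoids $A$ and any glued or Dirichlet set, then Lemma 4.2 gives
$$\max_{\partial D_s}u\le C\langle f_{s,r},u\rangle,\qquad\langle f_{s,r},\nu\rangle\le Y_{s,r},\qquad\max_{\partial D_s}u\le C\,\mathbb E[Y_{s,r}\mid\mathcal F].\tag{4.2}$$

**Lemma 4.3.** *Let $\ell(r)=\log(2+N/r)$. For $8h\le r\le s\le C_0N$,*
$$\mathbb E[Y_{s,r}^2]\le C(s/r)^2\ell(r)/h.$$
*The variance of $Y_{s,r}$ under $\mathbb P^K$ obeys the same bound.*

*Proof.* We first show that under $\mathbb P$ or $\mathbb P^K$, for finitely supported $f\ge0$,
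$$\operatorname{Var}\langle f,\xi^r\rangle\le\operatorname{Var}\langle f,\varphi\rangle.\tag{4.3}$$
Let $E$ be the event that $x$ and $x'$ lie in the same sign cluster. By (F2),
$$\mathbb E[\xi_x^r\xi_{x'}^r;E]\le\mathbb E[|\varphi_x\varphi_{x'}|;E]=\mathbb E[\varphi_x\varphi_{x'}].$$
Given the sign cluster of $x$ and the field on it, the rest is a free field killed on that cluster. So (F3) gives $\mathbb E[\xi_x^r\xi_{x'}^r;E^c]\le\mathbb E[\xi_x^r]\,\mathbb E[\xi_{x'}^r]$. Summing over $x,x'$ proves (4.3).

The average of $\varphi$ over a translate of $D_r$ has variance at most
$$\frac C{r^2h}\int_0^\infty e^{-\kappa t}\Big(1\wedge\frac{r^2}t\Big)dt\le\frac{C\ell(r)}h.$$
The support of $f_{s,r}$ is covered by $Cs/r$ such translates, and gluing decreases variances. This proves the variance bounds.

It remains to show that $\mathbb E[\xi_0^r]\le C\sqrt{\ell(r)/h}$. Take $A=\partial D_r$, so that $\mathbb E[\xi_0^r]=2\mathbb E[u(0)]$. Put $\theta=\theta_N^h(r/4)$. By (F1), $\sqrt g\,\theta\le C\sqrt{\ell(r)/h}$.

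Let $Y'$ be the average of $\xi^{r/4}$ over $D_{r/4}$. Cauchy–Schwarz gives $(\mathbb EY')^2\le2g\theta$, and (4.3) gives
$$\operatorname{Var}Y'\le g\wedge\frac{C\ell(r)}h\le C\sqrt{g\ell(r)/h}.$$
Since $u(0)\le C\,\mathbb E[Y'\mid\mathcal F]$, we obtain $\mathbb E[u(0)^2]\le C\sqrt{g\ell(r)/h}$. By Lemma 4.2(i),
$$\mathbb E[u(0)\wedge\sqrt g]\le C\sqrt g\;\mathbb E\,\Psi(u(0)/\sqrt g)\le C\sqrt g\,\theta.$$
The claim follows from the inequality $u\le(u\wedge\sqrt g)+u^2/\sqrt g$. ∎

**Lemma 4.4.** *For fixed $\rho>0$ and all small $\delta$,*
$$\limsup_N\mathbb P(D_{\delta N}\leftrightarrow\partial D_{\rho N})\le C\big(\log(1/\delta)\big)^{-1/2}.$$

*Proof.* Apply Lemma 4.2(iii) with $A_1=D_{\delta N}$, $A_2=\partial D_{\rho N}$ and $S=\partial D_{\rho N/2}$. Let $S'=\partial D_{6\delta N}$. Stop the excursions defining $J_S$ on $S$, reverse them, and split them at their first visit to $S'$. The conductance between $S$ and $S'$ is at most $Ch/\log(1/\delta)$, so
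$$J_S\le\frac{Ch}{\log(1/\delta)}\max_{S'}u.$$
Now use (4.2) and Lemma 4.3, with $r=\delta N$ for $S'$ and $r=\rho N/10$ for $S$. By Cauchy–Schwarz,
$$\mathbb E\big[\max_{S'}u\cdot\max_Su\big]\le C\sqrt{\log(1/\delta)}\,/h.\qquad∎$$

*Proof of Proposition 4.1.* Let $R=\rho N$ and $A=\partial D_R$. Fix $\delta<\min I/20$ and take $\varepsilon<\delta/4$. We write $o(1)$ for quantities that vanish as $N\to\infty$ and then $\varepsilon\to0$, uniformly in $\rho$ and $K$. Constants $C$ do not depend on $\delta$.

Since points are polar in the plane,
$$q:=\max_{|y|\ge\delta N/2-1}P_x(X\text{ hits }D_{\varepsilon N})=o(1).$$
By the Markov property,
$$\operatorname{cap}_{\partial D_{\delta N}}(K)\le\operatorname{cap}(K)/(1-q).\tag{4.4}$$

*Step 1: coupling.* Under both $\mathbb P$ and $\mathbb P^K$, the field is the sum of the field killed on $K$ and an independent field $\psi$ that is harmonic off $K$. For $\delta N/2-1\le|y|\le\delta N+1$, (2.1) gives in both cases
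$$E[\psi_x^2]\le g-g_K(x,x)\le q\max_{w\in K}g_N(x-w)=o(1)/h.$$
By Lemma 2.1, the two fields can be coupled so that they agree on the cables of $D_{\delta N}^c$ with probability $1-o(1)$.

*Step 2: linearisation.* By Step 1 and Lemma 4.3, the variable $Y_{R/2,R/10}$ has median at most $C/\sqrt h$ and variance at most $C/h$ under $\mathbb P^K$. By (4.2), $U:=\max_{\partial D_{R/2}}u$ therefore satisfies $\mathbb E^K[U^2]\le C/h$.

Apply Lemma 4.2(i) at the glued vertex. It gives
$$\mathbb P^K(K\leftrightarrow A)=\mathbb E^K\Psi(W),\qquad W=u(K)\sqrt{\operatorname{cap}_{\mathcal K}(K)},$$
with $W=0$ if $K\subset\mathcal K$. The walk from $K$ reaches $\partial D_{\delta N}$ before $\mathcal K$ with probability at most $\operatorname{cap}_{\partial D_{\delta N}}(K)/\operatorname{cap}_{\mathcal K}(K)$, and $u(K)$ is at most $U$ times this probability. Since $\operatorname{cap}_{\mathcal K}(K)\ge\operatorname{cap}(K)$, (4.4) yields $W\le2U\sqrt{\operatorname{cap}(K)}$.

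Hence $V^K:=W\sqrt{h/\operatorname{cap}(K)}$ has second moment at most $C$. Using $\Psi(t)=\sqrt{2/\pi}\,t+O(t^2)$ and (4.1), we get
$$t_N^K(\rho)=\sqrt{2/\pi}\;\mathbb E^K[V^K]+o(1).\tag{4.5}$$

*Step 3: comparison.* Let $G$ be the event that the coupling succeeds and no negative cluster joins $A$ to $D_{2\delta N}$. By Lemma 4.4 and symmetry,
$$P(G^c)\le C(\log(1/\delta))^{-1/2}+o(1).$$
On $G$, the set $\mathcal K$ and the values on it are the same for both fields. Write $u^\circ$ and $U^\circ$ for the quantities $u$ and $U$ of the unglued field.

Let $\bar e$ be the normalised equilibrium measure of $K$ for the walk killed on $\mathcal K$. For the unglued field given $\mathcal F$, the average $\langle\bar e,\varphi\rangle$ has the same covariance with every $\varphi_x$, $x\in K$. It is thus independent of the differences of these values, and gluing does not change its law. So on $G$,
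$$u(K)=\langle\bar e,u^\circ\rangle,\qquad1\le\frac{\operatorname{cap}_{\mathcal K}(K)}{\operatorname{cap}(K)}\le\frac1{1-q}.$$

On $G$, the function $u^\circ$ is harmonic on $D_{\delta N}$, and it is at most $U^\circ$ on $D_{R/2}$. Lift it to $\mathbb Z^3$ and stop the walk when it leaves the ball of radius $\delta N$. The walk is killed earlier with probability at most $C\delta^2$. Without killing, the exit laws from $0$ and from a point of norm at most $2\varepsilon N$ differ by at most $C\varepsilon/\delta$ in total variation [LL, Section 6.3]. So for large $N$,
$$|u^\circ-u^\circ(0)|\le C(\delta^2+\varepsilon/\delta)U^\circ\quad\text{on }D_{\varepsilon N}.$$
Consequently $|V^K-V^{\{0\}}|\le(C\delta^2+o(1))\sqrt h\,U^\circ$ on $G$. On $G^c$ we use Cauchy–Schwarz. By (4.5),
$$|t_N^K(\rho)-t_N(\rho)|\le C\delta^2+C(\log(1/\delta))^{-1/4}+o(1),$$
and we let $\delta\to0$. ∎

## 5. Dimensional reduction

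In this section we identify the limit for a disc source and deduce Theorem 1.1. We begin with the continuum objects.

Consider Brownian motion with generator $\frac16\Delta$ in the annulus $\{\varepsilon<|w|<M\}$. Normalise its boundary excursion measure so that the excursions from the inner to the outer circle have mass
$$T_0=\frac{\pi}{3\log(M/\varepsilon)}.$$
Conductances are then $\frac16$ times inverse extremal distances.

The *massless soup* is the Poisson process of loops with intensity $\frac12$ and of inner-to-inner excursions with intensity $\frac{a^2}2$. The *massive soup* is obtained by keeping each path of duration $\zeta$ with probability $e^{-\zeta}$. For either soup, let $\mathfrak C$ be the union of the inner disc and all paths linked to it by a finite chain of intersecting paths. We use one fact about this set.

**(F7)** For the massless soup, $\overline{\mathfrak C}$ a.s. avoids the outer circle, and its conductance to that circle has the law of $T_0+(aT_0)^2/Z^2$.

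Indeed, $\overline{\mathfrak C}$ is the first passage set from the inner circle [ALS2, Section 5]. The law of its extremal distance to the outer circle is computed in [ALS1, Section 4]; see also [ALS3, Section 2]. It is stated there in terms of the hitting time of a Brownian bridge, and the usual time change from bridge to Brownian motion gives the form above.

For the massive soup, let $p_{\varepsilon,M}(a,\rho)$ be the probability that $\mathfrak C$ meets $\{|w|>\rho\}$. Let $p_\varepsilon(a,\rho)$ be its increasing limit as $M\to\infty$. We will show that Theorem 1.1 holds with
$$\Theta(\rho)=\lim_{\varepsilon\to0}\Theta_\varepsilon(\rho),\qquad\Theta_\varepsilon(\rho)=c_\varepsilon^{-1/2}\,E\big[p_\varepsilon(c_\varepsilon^{-1/2}Z,\rho);\,Z>0\big].\tag{5.1}$$

**Proposition 5.1.** *Let $0<\varepsilon<\rho'<\rho$ and $K=D_{\varepsilon N}$, and suppose that $b\sqrt h\to a>0$. Then $\pi_N=\mathbb P^K(K\leftrightarrow\partial D_{\rho N}\mid\varphi_K=b)$ satisfies*
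$$p_\varepsilon(a,\rho)\le\liminf_N\pi_N\le\limsup_N\pi_N\le p_\varepsilon(a,\rho').$$

Fix $M>2\rho+2$ and $\rho_1\in(\rho',\rho)$, and let $\mathbb A=D_{MN}\setminus K$. Let $Q^\kappa$ be the law of the field on $\mathbb A$ with killing $\kappa$, data $b$ on $K$ and data $0$ on $\Gamma=D_{MN}^c$. Let $Q^0$ be the same without killing. Both measures also carry the paths from (F3). The *duration* $\zeta$ of a path is its total local time at the vertices of $\mathbb A$.

The identities (F5) and (F7) require the absence of killing. The first lemma lets us pass between the two settings.

**Lemma 5.2.** *The relative entropies $H(Q^\kappa|Q^0)$ and $H(Q^0|Q^\kappa)$ are bounded uniformly in $N$. This also holds for $b=0$.*

By the inequality
$$Q(E)\log\big(1/Q'(E)\big)\le H(Q|Q')+\log2,$$
an event of small probability under one of the two measures has small probability under the other, uniformly in $N$.

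*Proof.* Killing multiplies the intensity of paths by $e^{-\kappa\zeta}$, and the durations add up to $\frac12\sum_{\mathbb A}\varphi_x^2$. So $dQ^\kappa/dQ^0$ is proportional to $\exp(-\frac\kappa2\sum_{\mathbb A}\varphi_x^2)$. The sum of the two entropies is therefore
$$\frac\kappa2\sum_{x\in\mathbb A}\big(E_{Q^0}[\varphi_x^2]-E_{Q^\kappa}[\varphi_x^2]\big)\le\frac\kappa2\sum_{x\in\mathbb A}\Big(b^2+\kappa\int_0^\infty t\,p_t^{\mathbb A}(x,x)\,dt\Big).$$
Here the kernel killed outside $\mathbb A$ satisfies $p_t^{\mathbb A}(x,x)\le C\bar p_te^{-ct/N^2}$. Each term of the sum is thus at most $C/h$, and $|\mathbb A|\le CN^2h$. ∎

We add to the paths an independent Poisson family of *test excursions*. These are excursions in $\mathbb A$ from $\Gamma$ to $\Gamma$, without killing, with intensity $1/h$. In the continuum they have intensity $1$. A path is called *$\eta$-long* if $\zeta>\eta N^2$, or $\zeta>\eta$ in the continuum. Two paths in the slab *intersect* if they share a vertex.

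**Lemma 5.3.** *Fix $\eta>0$. Under $Q^0$, respectively $Q^\kappa$, the rescaled horizontal projections of the $\eta$-long paths converge in law to the $\eta$-long paths of the massless, respectively massive, soup. The convergence holds jointly with the $\eta$-long test excursions and with the graph recording which pairs of paths intersect.*

*Proof.* The excursion measure of the slab projects to exactly $h$ times the planar one, and this factor cancels against the intensities $b^2/2$ and $1/h$. The loop measure projects to the planar loop measure, weighted by $h$ times the return probability at time $\zeta$ of the vertical walk. Since $h=o(N)$, this weight tends to $1$ uniformly in $\zeta>\eta N^2$. Convergence of the finitely many $\eta$-long paths is thus the planar invariance principle for loops and excursions [LT], [ALS2, Section 4].

Realise this convergence almost surely. If two limit paths are disjoint, so are their approximations for large $N$. If two limit paths meet, they a.s. meet at times interior to their lifetimes, since no path contains the root or an endpoint of another.

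It therefore suffices to prove the following for each $\tau>0$. Consider the pairs of paths with durations in $[\eta N^2,N^2/\tau]$ that do not intersect, although their projections come within distance $\gamma N$ at times at least $3\tau N^2$ from the ends of their lifetimes. The expected number of such pairs tends to $0$ as $N\to\infty$ and then $\gamma\to0$.

The rooted loops with these durations have bounded total intensity. Given root and duration, the bridge up to time $\zeta-\tau N^2$ has density at most $C(\tau)$ with respect to the walk. The excursions with $\zeta>\tau N^2$ also have bounded intensity, and after time $\tau N^2$ they are walks stopped on leaving $\mathbb A$. So the claim follows from Lemma A.1. ∎

Let $T(\cdot)$ be the conductance to $\Gamma$ without killing. Let $\mathcal C$ be the closure of the cluster of $K$ in $\{\varphi>0\}$. Let $\mathcal C'$ be defined in the same way, using only the cables of $D_{\rho_1N}$. The next lemma says that the cluster cannot advance a macroscopic distance without gaining conductance.

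**Lemma 5.4.**
$$\lim_{\lambda\to0}\ \limsup_N\ Q^0\big(K\leftrightarrow\partial D_{\rho N},\ T(\mathcal C)-T(\mathcal C')\le\lambda^4h\big)=0.$$

*Proof.* Condition on $\mathcal C'$ and the field on it, and let $J$ be the current from $\mathcal C'$ to $\Gamma$, as in (F5). By (F5),
$$Q^0\big(J>\lambda\sqrt h,\ T(\mathcal C)-T(\mathcal C')\le\lambda^4h\big)\le P(|Z|\ge1/\lambda).$$

Next apply Lemma 4.2(iii) with $A_1=\mathcal C'$, $A_2=\partial D_{\rho N}$ and $S=\partial D_s$, where $s=(\rho+\rho_1)N/2$. From $S$, the walk reaches $\Gamma$ before $D_{\rho_1N}$ with probability at least $c$. Hence $J_S\le CJ$, and
$$Q^0\big(K\leftrightarrow\partial D_{\rho N},\ J\le\lambda\sqrt h\big)\le E_{Q^0}\big[1\wedge C\lambda\sqrt h\max_Su\big].$$
It remains to show that $\sqrt h\max_Su$ is tight under $Q^0$.

Let $r=(\rho-\rho_1)N/10$, $f=f_{s,r}$ and $Y=Y_{s,r}$. By (4.2),
$$\max_Su\le CY+C|\langle f,\nu-u\rangle|.$$
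The mean exit time from $\mathbb A$ is at most $CN^2$. So Lemma 4.2(i) bounds the second moment of the last term by $CN^2\|f\|_1\|f\|_\infty\le C/h$.

For $Y$, first take $b=0$. By (F3) and Lemma 4.3, $\sqrt hY$ is tight under $Q^\kappa$. By Lemma 5.2 it is then tight under $Q^0$.

Passing to data $b$ adds to the field the function $b\chi_0$, where $\chi_0$ is the harmonic function equal to $1$ on $K$ and $0$ on $\Gamma$. Let $\chi_1$ be a $(C/N)$-Lipschitz function equal to $1$ on $K$ and to $0$ off $D_{\rho_1N}$. Adding $b(\chi_0-\chi_1)$ instead has the same effect on $Y$. This function has zero boundary values and energy at most $4b^2\mathcal E(\chi_1,\chi_1)\le C$. The corresponding shift has bounded relative entropy, so it preserves tightness. ∎

*Proof of Proposition 5.1.* Let $\mathcal C^\eta\subset\mathcal C$ consist of $K$ and the edges crossed by those $\eta$-long paths that are linked to $K$ by a chain of intersecting $\eta$-long paths. Test excursions are not used here. Let $\mathfrak C^\eta$ be the continuum analogue, which increases to $\mathfrak C$ as $\eta\downarrow0$.

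We first work under $Q^0$. For $A\supset K$, put $\mathcal T(A)=(T(A)-T(K))/h$. Then $e^{-\mathcal T(A)}$ is the probability that the test excursions avoid $A$. By Lemma 5.3,
$$\limsup_NE_{Q^0}\big[e^{-\mathcal T(\mathcal C^\eta)}\big]\le P(\text{the $\eta$-long Brownian test excursions avoid }\mathfrak C^\eta).$$
As $\eta\downarrow0$, the right side decreases to the probability that all test excursions avoid $\mathfrak C$.

A Brownian path that hits $\overline{\mathfrak C}$ makes arbitrarily small closed loops around the hitting point. It therefore also hits the connected set $\mathfrak C$. By (F7), the limit equals
$$E\big[e^{-(aT_0)^2/Z^2}\big]=e^{-\sqrt2\,aT_0}.$$

On the other hand $T(K)/h\to T_0$, so (F5) shows that $\mathcal T(\mathcal C)$ converges in law to $(aT_0)^2/Z^2$. In particular it is tight, and $E_{Q^0}[e^{-\mathcal T(\mathcal C)}]\to e^{-\sqrt2aT_0}$. Since $\mathcal T(\mathcal C^\eta)\le\mathcal T(\mathcal C)$, it follows that for every $\lambda>0$,
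$$\lim_{\eta\to0}\ \limsup_N\ Q^0\big(T(\mathcal C)-T(\mathcal C^\eta)>\lambda^4h\big)=0.$$
If $\mathcal C^\eta$ stays in $D_{\rho_1N}$, then $\mathcal C^\eta\subset\mathcal C'$. So Lemma 5.4 yields
$$\lim_{\eta\to0}\ \limsup_N\ Q^0\big(K\leftrightarrow\partial D_{\rho N},\ \mathcal C^\eta\text{ stays in }D_{\rho_1N}\big)=0.\tag{5.2}$$

By Lemma 5.2, (5.2) also holds under $Q^\kappa$. Combining this with Lemma 5.3 and the inclusion $\mathcal C^\eta\subset\mathcal C$, we obtain
$$p_{\varepsilon,M}(a,\rho)\le\liminf_NQ^\kappa(K\leftrightarrow\partial D_{\rho N})\le\limsup_NQ^\kappa(K\leftrightarrow\partial D_{\rho N})\le p_{\varepsilon,M}(a,\rho').\tag{5.3}$$

It remains to remove the outer boundary. Under $\mathbb P^K(\cdot\mid\varphi_K=b)$, the field is the sum of a field with law $Q^\kappa$ and an independent field $\psi$, which vanishes on $K$ and is harmonic in $\mathbb A$. Let $|y|\le2\rho N+1$. The killed walk from $x$ reaches $\Gamma$ with probability at most some $\omega_M$, where $\omega_M\to0$ as $M\to\infty$, uniformly in $N$.

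By (2.1) and the maximum principle, $g_N\le C/h$ outside $D_N$. Hence $0\le E\psi_x\le b\,\omega_M$ and $\operatorname{Var}\psi_x\le C\omega_M/h$, with $C$ independent of $M$. Lemma 2.1 gives
$$|\pi_N-Q^\kappa(K\leftrightarrow\partial D_{\rho N})|\le C\sqrt{\omega_M}.$$
Letting $M\to\infty$ in (5.3) completes the proof. ∎

*Proof of Theorem 1.1.* The functions $t_N$ are non-increasing, and locally bounded uniformly in $N$ by (F1). By Helly's theorem, every subsequence has a further subsequence along which $t_N$ converges pointwise to some $\Theta^*$.

We first show that $\Theta^*$ is continuous. Fix $\rho$ and a small $\delta>0$. Let $w_1,\dots,w_4$ be the horizontal vectors $\pm\lceil\delta N\rceil e_1$ and $\pm\lceil\delta N\rceil e_2$, and put
$$E_i=\{0\leftrightarrow w_i+\partial D_{(\rho+\delta/4)N}\}.$$
For every $y$ there is an $i$ with $|y-w_i|\ge|y|+\delta N/\sqrt2$. So for large $N$,
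$$\{0\leftrightarrow\partial D_{(\rho-\delta/4)N}\}\subset\bigcup_iE_i,\qquad\{0\leftrightarrow\partial D_{(\rho+2\delta)N}\}\subset\bigcap_iE_i.$$
By translation invariance, $\sqrt{gh}\,\mathbb P(E_i)=t_N^{\{-w_i\}}(\rho+\delta/4)$. Proposition 4.1 then gives
$$\Theta^*(\rho-\tfrac\delta4)-\Theta^*(\rho+2\delta)\le4\big[\Theta^*(\rho+\tfrac\delta4)-\Theta^*(\rho+2\delta)\big]+o_\delta(1).$$
As $\delta\to0$, the left side tends to the jump of $\Theta^*$ at $\rho$, and the right side tends to $0$.

Next take $K=D_{\varepsilon N}$ and $\rho''>\rho>\varepsilon$. Integrate Proposition 5.1 over $\varphi_K\overset d=Z/\sqrt{\operatorname{cap}(K)}$, using (4.1) and Fatou's lemma. This gives
$$\limsup_Nt_N^K(\rho'')\le\Theta_\varepsilon(\rho)\le\liminf_Nt_N^K(\rho).$$
By Proposition 4.1,
$$\Theta^*(\rho'')\le\liminf_{\varepsilon\to0}\Theta_\varepsilon(\rho)\le\limsup_{\varepsilon\to0}\Theta_\varepsilon(\rho)\le\Theta^*(\rho).$$
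Letting $\rho''\downarrow\rho$ shows that the limit in (5.1) exists and equals $\Theta^*$. Since (5.1) involves neither the subsequence nor $h$, we have $t_N\to\Theta$ along the full sequence.

Finally, $D_{R-h}\subset B_R\subset D_R$, so
$$t_N(R/N)\le\sqrt{gh}\,\theta_N^h(R)\le t_N((R-h)/N).$$
Both sides tend to $\Theta(\rho)$ by monotonicity and continuity. The limit is positive by (3.4), because (2.1) gives $\sigma_R^2\ge c/h$. Formula (1.3) follows from (1.2). ∎

**Remark 5.5.** Two questions remain open.

1) When $R\asymp h\asymp N$, projected intersections no longer force intersections in the slab, so Lemma 5.3 is unavailable. One would need a version of [CD2] on the product of the plane and a circle.

2) Theorem 1.4 reduces the crossover at $R\asymp h/\log(N/h)$ to the critical cluster of $\mathbb Z^3$. The scaling limit of [CD2] suggests that $\sqrt R\,\Phi_R(\lambda/R)$ converges as $R\to\infty$. We do not prove this.

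## Appendix A. Intersections of walks on the slab

Let $X,X'$ be independent walks on $\mathbb S$ without killing, with horizontal components $\hat X,\hat X'$. We show that when $h=o(N)$, a near-intersection of the projections forces a true intersection.

**Lemma A.1.** *Fix $T,\tau>0$. Consider the event that there exist $s,t\le TN^2$ with $|\hat X_s-\hat X'_t|\le\gamma N$ such that $X_{s'}\ne X'_{t'}$ whenever $|s'-s|\vee|t'-t|\le\tau N^2$. Its probability tends to $0$ as $N\to\infty$ and then $\gamma\to0$, uniformly in the starting points.*

*Proof.* Suppose first that the walks start within horizontal distance $r\ge h$, and let
$$\mathcal J=\int_0^{r^2}\!\!\int_0^{r^2}1\{X_s=X'_t\}\,ds\,dt.$$
For $t\in[r^2,2r^2]$ one has $p_t(X_0,X_0')\ge c/(r^2h)$, so $E\mathcal J\ge cr^2/h$. Put $G=\int_0^{r^2}p_t\,dt$. The Markov property, Cauchy–Schwarz and (3.1) give
$$E[\mathcal J^2]\le4\Big(\sum_xG(0,x)^2\Big)^2\le4\Big(\int_0^{2r^2}t\,p_t(0,0)\,dt\Big)^2\le C(r^2/h)^2.$$
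So the ranges up to time $r^2$ meet with probability at least $c$.

Now start within horizontal distance $r_0=\gamma N\ge h$ and repeat this trial. After a trial of length $r_k^2$, let $r_{k+1}$ be the larger of $r_k$ and the current horizontal distance. Then $E[r_{k+1}^2]\le CE[r_k^2]$. For every $n$, the ranges up to time $\tau N^2/2$ are therefore disjoint with probability at most
$$(1-c)^n+C^n\gamma^2/\tau.\tag{A.1}$$
Given $\beta>0$, this is less than $\beta^2$ for a suitable $n$ and all small $\gamma$.

Split time into windows of length $\tau N^2/2$. By the Markov property and a union bound over the boundedly many pairs of windows, it suffices to bound $P(E\cap F)$, where
$$E=\{\exists\,s,t<\tau N^2/2:|\hat X_s-\hat X'_t|\le\gamma N\},\qquad F=\{X_{[0,\tau N^2]}\cap X'_{[0,\tau N^2]}=\emptyset\}.$$
Let $\mathcal G_s$ and $\mathcal G'_t$ be the filtrations of the two walks. On $E$, (A.1) gives $P(F\mid\mathcal G_s\vee\mathcal G'_t)<\beta^2$ for some rational $s,t$.

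We treat the two time parameters one after the other, as in the proof of Cairoli's maximal inequality. For any event $A$ and any filtration $(\mathcal H_s)$, optional stopping gives
$$P\big(A,\ \inf_sP(A\mid\mathcal H_s)<\beta\big)\le\beta.$$
With infima over rational times, put
$$F_1=\{\inf_sP(F\mid\mathcal G_s\vee\mathcal G'_\infty)\ge\beta\},\qquad F_2=\{\inf_tP(F_1\mid\mathcal G_\infty\vee\mathcal G'_t)\ge\beta\}.$$
Then $P(F\setminus F_1)\le\beta$ and $P(F_1\setminus F_2)\le\beta$. Since the walks are independent, on $F_2$ we have, for all rational $s,t$,
$$P(F\mid\mathcal G_s\vee\mathcal G'_t)=E\big[P(F\mid\mathcal G_s\vee\mathcal G'_\infty)\,\big|\,\mathcal G_\infty\vee\mathcal G'_t\big]\ge\beta^2.$$
Thus $E\cap F_2$ is a null event, and $P(E\cap F)\le2\beta$. ∎
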